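\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\crit}{\textup{crit}}
\newcommand{\conf}{\textup{conf}}
\newcommand{\loc}{\textup{loc}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

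\title{The sharp range of superconformal powers for global existence in semilinear generalized Tricomi and wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\p_t^2u-t^m\Delta u=|u|^p$ in $\R_+\times\R^n$, $n\ge3$, $m\ge0$, with small data in $C_0^\infty(\R^n)$ and $p$ above the conformal exponent. In a class of solutions where uniqueness holds, we prove that all such data give global solutions if and only if $p$ is an even integer or
\[
\frac n2-\frac2{p-1}<p+1+\min\Bigl\{\frac12,\frac3{m+2}\Bigr\}.
\]
In the remaining cases there are arbitrarily small smooth radial data with no solution in this class on any time interval. For the wave equation ($m=0$), the existence part of the Strauss conjecture therefore holds for $n=10$, the first open dimension, and fails in this class for every $n\ge11$.
\end{abstract}

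\noindent\textbf{Keywords.} Generalized Tricomi equation, Strauss conjecture, global existence, nonexistence, Strichartz estimate, fractional chain rule.

\noindent\textbf{2020 Mathematics Subject Classification.} 35L71, 35L80, 35A01, 35B33.

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{main}
\left\{\enspace
\begin{aligned}
&\cL u:=\p_t^2u-t^m\Delta u=|u|^p, && t\ge0,\ x\in\R^n,\\
&u(0,\cdot)=\ve u_0,\quad \p_tu(0,\cdot)=\ve u_1,
\end{aligned}
\right.
\end{equation}
where $n\ge3$, $m\ge0$ is an integer, $p>1$, $\ve>0$, and $u_0,u_1\in C_0^\infty(\R^n)$ are real-valued. Our aim is to decide for which powers
\[
p>p_{\conf}(m,n)=\frac{(m+2)n+6}{(m+2)n-2}
\]
a global solution exists for all small $\ve$. Large powers are harmless at infinity. The difficulty is that $|u|^p$ has limited smoothness at $u=0$, while the local scaling index
\[
s_c=\frac n2-\frac2{p-1}
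\]
grows with the dimension.

We first recall what is known for the wave equation, $m=0$. Let $p_1(n)$ be the positive root of $(n-1)p^2-(n+1)p-2=0$. Strauss \cite{Strauss} conjectured that small data solutions exist globally for all $p>p_1(n)$ and in general blow up for $p<p_1(n)$. The conjecture is known for $p\le p_{\conf}(0,n)$, and for larger $p$ under smoothness conditions on the nonlinearity; see \cite{GLS,LS,SW} and their references. The best result for large powers is due to Shao and Wang \cite{SW}.

\begin{known}\label{thmA}
Let $m=0$, $n\ge4$, $p>1+\frac4{n-2}$ and
\[
s_c<p+\frac12+\frac{n-3}{2\max\{n-1-p,\,n-3\}}.
\]
Then \eqref{main} has a global weak solution for small $\ve$.
\end{known}

The upper bound for $s_c$ here is at most $p+1$. Theorem~\ref{thmA} completes the proof of the conjecture for $n\le9$, and leaves an interval of powers open in each dimension $n\ge10$.

Next let $m\ge1$. After the work of Yagdjian \cite{Yag}, He, Witt and Yin \cite{HWY1} found an exponent $p_{\crit}(m,n)<p_{\conf}(m,n)$ below which solutions in general blow up. The case $p=p_{\crit}(m,n)$ is treated in \cite{HWY3,LT}, and global existence between the two exponents in \cite{HWY2}. Above the conformal exponent one has the following result \cite[Theorem~1.2]{HWY1}; see \cite{RWY} for related results at minimal regularity.

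\begin{known}\label{thmB}
If $p_{\conf}(m,n)<p\le\frac{(m+2)(n-2)+6}{(m+2)(n-2)-2}$, then for small $\ve$ problem \eqref{main} has a global weak solution in $L^r(\R_+^{n+1})$, $r=\frac{(m+2)n+2}4(p-1)$. The same holds for larger $p$ if $p$ is an integer and $|u|^p$ is replaced by $\pm u^p$.
\end{known}

Thus large noninteger powers are not covered in any dimension. We shall see that the restriction on $p$ can be dropped when $n\le9$, that it cannot be dropped when $n\ge11$, and exactly what has to replace it.

We now fix the notion of solution. A \emph{weak solution} on $[0,t_*)$ is a function $u\in L^p_{\loc}([0,t_*)\times\R^n)$ such that
\[
\iint\bigl(u\,\cL\psi-|u|^p\psi\bigr)\,dx\,dt=\ve\int\bigl(u_1\psi-u_0\p_t\psi\bigr)\big|_{t=0}\,dx
\]
for all $\psi\in C_0^\infty([0,t_*)\times\R^n)$. Put $\tau=\phi(t)=\frac2{m+2}t^{(m+2)/2}$. For $T\in2^{\Z}$ let $S_T$ be the slab $\{T<\tau\le2T\}$, and set
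\[
A_{q,T}f(y)=\Bigl(T^{-n-1}\int_T^{2T}\!\!\int_{|x-y|<T}|f|^q\,dx\,d\tau\Bigr)^{1/q},\qquad [f]_{q,T}=\sup_yA_{q,T}f(y).
\]
Let
\[
\bar q=\frac{2(n+1)}{n-1},\qquad q_*=\max\Bigl\{\bar q,\ \frac{(n+1)(p-1)}2\Bigr\}.
\]
For $q\ge q_*$, a weak solution is \emph{$q$-admissible} if $\sup_T[1_{\mathcal K}u]_{q,T}<\infty$ for every compact $\mathcal K\subset[0,t_*)\times\R^n$. Away from $t=0$ this just says that $u\in L^q_{\loc}$, and $q_*$ is the usual exponent that guarantees uniqueness. Locally bounded solutions are $q$-admissible for all $q$. Finally, let
\begin{equation}\label{smax}
s_{\max}=p+1+\min\Bigl\{\frac12,\frac3{m+2}\Bigr\}.
\end{equation}

\begin{theorem}[Nonexistence for $s_c\ge s_{\max}$]\label{thm1}
Suppose that $p$ is not an even integer and $s_c\ge s_{\max}$. There are radial $u_0,u_1\in C_0^\infty(\R^n)$ such that the following holds for every $\ve\in\{1,\frac12,\frac13,\dots\}$ and every $t_*>0$.
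\begin{itemize}
\item[\rm(i)] Problem \eqref{main} has no $q$-admissible solution on $[0,t_*)$ with $q>q_*$.
\item[\rm(ii)] If $s_c>s_{\max}$, it has no $q_*$-admissible solution on $[0,t_*)$ either, and no radial weak solution that is locally bounded on $[0,t_*)\times(\R^n\setminus\{0\})$.
\end{itemize}
If $m\ge5$, the data can be chosen so that {\rm(i)} and {\rm(ii)} hold for every $\ve>0$.
\end{theorem}

\begin{theorem}[Global existence for $s_c<s_{\max}$]\label{thm2}
Let $p>p_{\conf}(m,n)$, and suppose that $s_c<s_{\max}$ or that $p$ is an even integer. There are $q>q_*$, an integer $k_0$ and constants $\ve_0,C>0$ such that, whenever
\[
\ve\sum_{i=0}^1\bigl(\|u_i\|_{W^{k_0,1}}+\|u_i\|_{W^{k_0,\infty}}\bigr)\le\ve_0,
\]
problem \eqref{main} has a global $q$-admissible solution. It satisfies
\[
[u]_{q,T}\le C\ve_0\max\{1,T\}^{-\frac4{(m+2)(p-1)}},\qquad T\in2^\Z,
\]
and it is the only $q_*$-admissible solution.
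\end{theorem}

The inequality $s_c\ge s_{\max}$ is equivalent to
\[
2(p-1)+\frac4{p-1}\le n-4-\min\Bigl\{1,\frac6{m+2}\Bigr\}.
\]
The left side has its minimum $4\sqrt2$ at $p=1+\sqrt2$. This gives:

\begin{corollary}\label{cor}
Problem \eqref{main} has a global solution, $q$-admissible for some $q>q_*$, for all $p>p_{\conf}(m,n)$, all $u_0,u_1\in C_0^\infty(\R^n)$ and all sufficiently small $\ve$ if and only if $n\le9$, or $n=10$ and $m\le15$.
\end{corollary}

\begin{remark}
For $m=0$ the threshold is $s_c=p+\frac32$. Hence the Strauss conjecture holds for $n=10$, and it fails for admissible solutions when $n\ge11$. For $n=11$ and $0\le m\le4$ the exceptional powers are exactly $2<p\le3$. For $n=10$ and $m=16$ they are $\frac73\le p\le\frac52$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm1} uses admissibility only through local integrability for $t>0$ and uniqueness in backward cones. For $m\ge1$, such uniqueness also holds in the class $L^r_{\loc}$ of Theorem~\ref{thmB}, by the Strichartz estimate \cite[Lemma~3.4]{HWY1} and H\"older's inequality, and $r>q_*$. So our data have no solution in that class.
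\end{remark}

\begin{remark}
We do not exclude nonradial weak solutions lying outside the uniqueness classes. On the borderline $s_c=s_{\max}$ we do not decide whether a merely $q_*$-admissible solution exists.
\end{remark}

Let us describe the proofs. If $u$ vanishes on a piece of an incoming light cone, then $|u|^p$ creates a singularity of order $p+1$ on that cone. If $m\ge5$, a simple zero of $u_0$ creates a stronger one, of order $p+\frac12+\frac3{m+2}$. On the other hand, by integrating outward from the axis we show that a radial solution cannot carry an incoming singularity of order less than $s_c-\frac12$. Theorem~\ref{thm1} follows from this conflict. Focusing of nonlinearly generated high frequencies was used by Tao \cite{Tao} to obtain blowup for certain wave systems with smooth nonlinearity in dimensions $n\ge11$. Zeros of the solution were used by Cazenave, Dickstein and Weissler \cite{CDW} and by Pineau and Taylor \cite{PT} to prove ill-posedness of heat and Schr\"odinger equations in Sobolev spaces of high order.

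Theorem~\ref{thm2} rests on two estimates. The first is a Tricomi version of the inhomogeneous Strichartz estimates of Harmse and Oberlin \cite{Har,Obe}, whose relevance to the Strauss conjecture was pointed out in \cite{SW}. The second is a chain rule for $|u|^p$ in $L^\rho$ up to the order $p+1/\rho$. The gain of $1/\rho$, and its proof through the variation of the derivative, come from the theory of composition operators \cite{BM,BLS,RS}; this gain also underlies the sharp thresholds in \cite{PT}. We prove the version that we need. The degeneracy at $t=0$ is handled by norms adapted to the slabs $S_T$ and by rescaling inside the iteration.

Theorem~\ref{thm1} is proved in \S2. The linear estimates and uniqueness are in \S3. The chain rule and the proof of Theorem~\ref{thm2} are in \S4.

\section{Proof of Theorem~\ref{thm1}}

Throughout the paper,
\[
\mu=\frac m{m+2},\quad \kappa=\frac{1-\mu}2,\quad a=\frac2{p-1},\quad \nu=\frac{n-1}2,\quad \ell_0=\max\Bigl\{0,\frac{3\mu}2-1\Bigr\},
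\]
and $\jp x=\max\{1,|x|\}$. Thus $s_{\max}=p+\frac32-\ell_0$, and $\ell_0>0$ exactly when $m\ge5$. The time $t$ is a constant multiple of $\tau^{1-\mu}$, and the equation is invariant under
\begin{equation}\label{scale}
u\mapsto R^{(1-\mu)a}u(R^{1-\mu}t,\,y+Rx).
\end{equation}
We write $C^\al$ for $C^{k,\al-k}$ when $k<\al\le k+1$, and $C^0$ for $L^\infty$. With this convention $\||f|^p\|_{C^\al}\lesssim\|f\|_{C^\al}^p$ on intervals, for $0\le\al\le p$.

The solution of $\cL u=F$ with data $(f,g)$ is (see \cite{Yag})
\begin{gather*}
u=V_1(t,D)f+V_2(t,D)g+\cG F,\qquad \cG F(t)=\int_0^tW(t,t',D)F(t')\,dt',\\
W(t,t',\xi)=V_2(t,\xi)V_1(t',\xi)-V_1(t,\xi)V_2(t',\xi).
\end{gather*}
Here $V_1=\mathcal V_1(\tau|\xi|)$ and $V_2=t\,\mathcal V_2(\tau|\xi|)$, where $\mathcal V_1(z)=c\,z^\kappa J_{-\kappa}(z)$ and $\mathcal V_2(z)=c'z^{-\kappa}J_\kappa(z)$ are even entire functions equal to $1$ at $0$. By the asymptotics of Bessel functions, $\mathcal V_j(z)=\sum_\pm e^{\pm iz}\mathfrak a_{j,\pm}(z)$ for $z>0$, with
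\begin{equation}\label{symb}
|(z\p_z)^k\mathfrak a_{1,\pm}|\lesssim\jp z^{-\mu/2},\qquad |(z\p_z)^k\mathfrak a_{2,\pm}|\lesssim\jp z^{-1+\mu/2}.
\end{equation}
The kernels of $V_j(t,D)$ and $W(t,t',D)$ are supported in $|x|\le\tau$ and $|x|\le\tau-\tau'$, respectively, where $\tau'=\phi(t')$. By duality the formula also holds for weak solutions with $F\in L^1_{\loc}$. The following lemma is proved in \S3.

\begin{lemma}\label{uniq}
Let $\Gamma=\{t\ge0,\ |x-x_0|<\tau_0-\tau\}$ be a backward cone. Two weak solutions of $\cL u=|u|^p$ in $\Gamma$ with the same data, both satisfying $\sup_T[1_\Gamma u]_{q_*,T}<\infty$, coincide.
\end{lemma}

Assume now that $s_c\ge s_{\max}$, that the data are radial, and that $u$ is a solution on $[0,t_*)$ of one of the kinds named in Theorem~\ref{thm1}. By Lemma~\ref{uniq}, $u$ is radial. The lemma also applies to $u$ in every backward cone whose closure lies in $\{t<t_*,\ x\ne0\}$.

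We claim that there is $a'\in(0,a]$ such that
\begin{equation}\label{KO}
\iint_{B_R}|u|^p\lesssim R^{n+1-pa'}\qquad\text{and}\qquad \beta:=\nu-a'>p+1-\ell_0,
\end{equation}
for all small space-time balls $B_R$ centered in a given compact subset of $\{0<t<t_*\}$. Note that $\nu-a=s_c-\frac12\ge p+1-\ell_0$ and $q_*=(n+1)/a$. In case (i), H\"older's inequality gives \eqref{KO} with $a'=(n+1)/q<a$. In case (ii) we take $a'=a$ and use the standard test function argument. If $\zeta$ is a cutoff for $B_R$, supported in $B_{2R}$, and $k$ is large, then
\[
\iint|u|^p\zeta^k=\iint u\,\cL\zeta^k\lesssim R^{-2}R^{(n+1)(p-1)/p}\Bigl(\iint|u|^p\zeta^k\Bigr)^{1/p},
\]
which is \eqref{KO} because $pa=2p/(p-1)$.

Put $r=|x|$, $s=\tau+r$, $z=\tau-r$ and $w=\tau^{\mu/2}r^\nu u$. For $\tau,r>0$ the equation becomes
\begin{equation}\label{null}
w_{sz}=G:=\fb_1w+\fb_2|w|^p,
\end{equation}
where
\[
4\fb_1=\frac{\mu(\mu-2)}{4\tau^2}-\frac{\nu(\nu-1)}{r^2},\qquad 4\fb_2=t^{-m}\bigl(\tau^{\mu/2}r^\nu\bigr)^{1-p}>0.
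\]
The axis is $z=s$, and the incoming cones are the lines $s=\text{const}$. We extend $w$ and $G$ by zero to $z>s$.

Fix $s_0\in(0,\phi(t_*))$ and $z_0\in(-s_0,s_0)$, and open intervals $I\Subset I_1\Subset(|z_0|,\phi(t_*))$ with $s_0\in I$. Let $|f|_{\al,z,R}$ be the $C^\al$ norm of $y\mapsto f(z+Ry,z)$ on $\{y\in[\frac12,2]:z+Ry\in I\}$.

\begin{lemma}\label{apriori}
There is a function $M(z)\ge1$, equal to $1$ on $I_1$, with $M^p$ integrable on $(z_0,\sup I)$, such that for almost every $z>z_0$ and all $R>0$,
\begin{align}
w_s(s,z)&=-\int_z^\infty G(s,z')\,dz' &&\text{for } s\in I,\label{rep}\\
|w|_{\al,z,R}&\le C_\al M(z)R^\beta &&\text{for } 0\le\al<\min\{\beta,p+1\},\label{wreg}\\
|G|_{\al,z,R}&\le C_\al M(z)^pR^{\beta-2} &&\text{for } 0\le\al\le p,\ \al<\beta.\label{Greg}
\end{align}
\end{lemma}

\begin{proof}
We work in $\{s\in I_1,\ z>z_0\}$, where $\tau$ stays in a compact subset of $(0,\phi(t_*))$ as long as $z<s$. Since $pa'\le a'+2$, \eqref{KO} shows that on each square of side $R$ on which $s-z\sim R$,
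\[
\iint|w|\lesssim R^{\beta+2},\qquad \iint|G|\lesssim R^\beta.
\]
The layer $s-z\sim R$ consists of $O(1/R)$ such squares, and $\beta>1$. Hence $G$ is integrable up to the axis. Cutting off a test function at distance $R$ from the axis produces an error $O(R^{\beta-1})$, so \eqref{null} holds across the axis in the sense of distributions. As $w=0$ for large $z$, this gives \eqref{rep} for $s\in I_1$.

For $z<s$ in $I_1$, integrating \eqref{rep} from the axis yields
\[
|w(s,z)|\le\iint_{z<z'<s'<s}|G|\lesssim\sum_{R\lesssim s-z}\frac{s-z}R\,R^\beta\lesssim(s-z)^\beta,
\]
where $R$ is dyadic. For $z\le\inf I_1$, put $M(z)=1+\int_{I_1}|w(s,z)|\,ds$. Then $M^p$ is integrable because $u\in L^p_{\loc}$. By \eqref{rep}, $|w(s,z)|\lesssim M(z)$, while $s-z$ is bounded below for $s\in I$. This proves \eqref{wreg} for $\al=0$.

If \eqref{wreg} holds for some $\al\le p$, then so does \eqref{Greg}, since $|\fb_1|_{\al,z,R}\lesssim R^{-2}$, $|\fb_2|_{\al,z,R}\lesssim R^{\nu(1-p)}$ and $\nu(1-p)+p\beta\ge\beta-2$. Suppose also that $\al<\beta-1$. With a dyadic partition of unity $\sum_R\chi(\cdot/R)=1$, $\chi\in C_0^\infty((\frac12,2))$, write
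\[
w_s(s,z)=-\sum_{R\le2(s-z)}H_R(s),\qquad H_R(s)=\int_z^\infty\chi\Bigl(\frac{s-z'}R\Bigr)G(s,z')\,dz'.
\]
For $s\in I$ the integral of $M^p$ over $|s-z'|\le4R$ is $O(R)$. So by \eqref{Greg}, $H_R$ and its derivatives of orders $j<\al$ are $O(R^{\beta-1-j})$, and for $\al>0$ its H\"older seminorm of order $\al$ is $O(R^{\beta-1-\al})$. All these exponents are positive. Summing over $R$ gives \eqref{wreg} for $\al+1$. The lemma follows by induction.
\end{proof}

For $m\le4$ we need smooth small data whose solution vanishes on a piece of an incoming cone. Let
\[
\Omega=\{\tau\ge0,\ 2+\tau\le r\le4-\tau\}=\{\tau\ge0,\ s\le4,\ z\le-2\}.
\]
This set contains the backward cone of each of its points.

\begin{lemma}\label{data}
There are $\delta>0$ and, for small $\eta>0$, radial data $\mathbf d_\eta\in C_0^\infty(\{1<r<5\})^2$ with $\mathbf d_\eta\to0$ in $C^\infty$ as $\eta\to0$, having the following property. The equation $\cL u=|u|^p$ has a radial solution $u_\eta\in C^1(\Omega)$ with data $\mathbf d_\eta$ on the base of $\Omega$, and
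\begin{itemize}
\item[\rm(a)] $u_\eta=0$ and $\p_su_\eta<0$ on the segment $\Sigma=\{s=4,\ -2-\delta\le z\le-2\}$;
\item[\rm(b)] $u_\eta$ extends to a smooth solution with data $\mathbf d_\eta$ near $\Omega\cap\{\tau\le\frac12\}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a linear background.} The function $v_0=r^{2-n}-c_1t-c_2$ solves $\cL v_0=0$ for $r>0$. Choose $c_1>0$ and $c_2$ so that $v_0=0$ and $\p_\tau v_0=\p_rv_0<0$ at the point $O$ given by $(\tau,r)=(1,3)$, that is, $(s,z)=(4,-2)$. Since $t$ is concave in $\tau$ and $r^{2-n}$ is strictly convex, $v_0\gtrsim(4-s)+(r-3)^2$ in $\Omega$. So $v_0>0$ in $\Omega\setminus\{O\}$.

Let $w_0=\tau^{\mu/2}r^\nu v_0$. Fix $\gamma>0$ so small that $\p_sw_0<0$ on $B=[4-\gamma,4]\times[-2-\gamma,-2]$.

\emph{Step 2: a Goursat problem.} Take a smooth function $\vartheta(x)$ equal to $1$ for $x\le-2$, positive for $x<-1$, equal to $e^{1/(x+1)}$ just to the left of $-1$, and zero for $x\ge-1$. For $0<\delta<\gamma/4$ put
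\[
h(z)=w_0(4,z)\,\vartheta\bigl((z+2)/\delta\bigr).
\]
As $w_0(4,\cdot)$ has a double zero at $-2$, we have $\|h-w_0(4,\cdot)\|_{C^1}\lesssim\delta$. Moreover $|h^{(j)}|\le C_{j,\sigma,\delta}h^{1-\sigma}$ for all $j$ and $\sigma\in(0,1)$. Solve in $B$
\[
\tilde w_{sz}=\tilde G:=\fb_1\tilde w+\eta^{p-1}\fb_2|\tilde w|^p,\qquad \tilde w(4,z)=h(z),\qquad \tilde w(s,-2-\gamma)=w_0(s,-2-\gamma).
\]
For small $\gamma$ and $\eta$, the contraction principle gives a solution with
\begin{equation}\label{close}
\|\tilde w-w_0\|_{C^1(B)}\lesssim\delta+\eta^{p-1}.
\end{equation}
Hence, for small $\delta$ and $\eta$, we have $-\tilde w_s\sim1$ and $\tilde w\sim\varpi:=h(z)+4-s$ in $B$.

We claim that $\tilde w$ is smooth on $B\setminus\Sigma$, with locally uniform bounds independent of $\eta$. First we show by induction on $j$ that $|\p_z^j\tilde w|\le C_{j,\sigma,\delta}\varpi^{1-\sigma}$ for all $\sigma\in(0,1)$. If this holds up to order $j$, the chain rule gives $|\p_z^j\tilde w^p|\lesssim\varpi^{p-j\sigma}\lesssim1$ for small $\sigma$. Thus $\p_z^j\tilde G$ is bounded, and we may differentiate
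\[
\tilde w_z(s,z)=h'(z)-\int_s^4\tilde G(s',z)\,ds'
\]
$j$ times in $z$. This gives $|\p_z^{j+1}\tilde w|\lesssim h^{1-\sigma}+(4-s)$, as required. Next,
\[
\tilde w_s(s,z)=\p_sw_0(s,-2-\gamma)+\int_{-2-\gamma}^z\tilde G(s,z')\,dz'.
\]
For $(s,z)$ in a compact subset of $B\setminus\Sigma$, $\tilde w$ is bounded below on the path of integration. So all $s$-derivatives are bounded there, by induction. Mixed derivatives are given by the equation, and the claim follows.

\emph{Step 3: going back to $t=0$.} Let $\phi(t_1)=\tau_1=1-\gamma/4$. Then $\Omega\cap\{\tau\ge\tau_1\}\subset B$, and the slice $\Omega\cap\{\tau=\tau_1\}$ misses $\Sigma$. Let $v=\tau^{-\mu/2}r^{-\nu}\tilde w$ in $\Omega\cap\{\tau\ge\tau_1\}$. Extend the Cauchy data of $v-v_0$ from this slice to radial functions supported in $1<r<5$, using Seeley's operator \cite{See}, which is bounded on every $C^k$. The extended data are $O(\delta+\eta^{p-1})$ in $H^1\times L^2$ by \eqref{close}. For fixed $\delta$ they are bounded in $C^\infty$ uniformly in $\eta$.

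Let $y_0$ solve $\cL y_0=0$ on $[0,t_1]$ with these data at $t_1$. By \eqref{symb}, this backward evolution loses at most $\mu/2$ derivatives, so
\[
\sup_{0\le t\le t_1}\|y_0(t)\|_{H^{1-\mu/2}}\lesssim\delta+\eta^{p-1}.
\]
Since $y_0$ is radial and $1-\mu/2>\frac12$, the trace theorem on spheres gives $|y_0|\lesssim\delta+\eta^{p-1}$ for $1\le r\le5$.

The range of $v_0$ on $\Omega\cap\{\tau\le\tau_1\}$ is a compact subset of $(0,\infty)$. Choose $\mathcal N\in C_0^\infty(\R)$ equal to $|\cdot|^p$ near it, and a radial $\chi\in C_0^\infty(\{1<r<5\})$ equal to $1$ near $2\le r\le4$. Solve
\[
\cL y=\eta^{p-1}\chi\,\mathcal N(v_0+y)
\]
backward, with the same data at $t_1$. The symbol $W$ is bounded for $t,t'\in[0,t_1]$. So for small $\eta$, iteration in Sobolev spaces and Moser's inequality give a smooth radial solution with $y=y_0+O(\eta^{p-1})$ in every $C^k([0,t_1];H^k)$.

Now fix $\delta$ small, and then take $\eta$ small. Then $\mathcal N(v_0+y)=|v_0+y|^p$ near $\Omega\cap\{\tau\le\tau_1\}$. Put $v=v_0+y$ for $\tau\le\tau_1$. The two definitions of $v$ have the same Cauchy data on the slice. Thus $u_\eta=\eta v$ and $\mathbf d_\eta=\eta\chi\cdot(v,\p_tv)|_{t=0}$ have the stated properties.
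\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We treat the two ranges of $m$ separately.

\subsubsection*{Part 1. \boldmath $0\le m\le4$.}

Let $(\ve_j)$ be a sequence of numbers from $\{1,\frac12,\frac13,\dots\}$ in which each of them occurs infinitely often, and let $R_j=10^{-j}$. Rescale $\mathbf d_\eta$ by \eqref{scale} to data $\mathbf d^j$ supported in $R_j<r<5R_j$, choosing $\eta=\eta_j$ so small that $\|\mathbf d^j\|_{C^j}\le2^{-j}\ve_j$. Then
\[
(u_0,u_1)=\sum_j\ve_j^{-1}\mathbf d^j
\]
is radial, smooth and compactly supported.

Suppose that $u$ is a solution as above. Pick $j$ with $\ve_j=\ve$ and $4R_j<\phi(t_*)$, and rescale so that $R_j=1$. By Lemma~\ref{uniq}, $u=u_{\eta_j}$ in $\Omega$ and near $\Omega\cap\{\tau\le\frac12\}$. We apply Lemma~\ref{apriori} with $s_0=4$ and $z_0=-\frac72$. Here $\beta>p+1$.

Since $|y|^p$ is not a polynomial, there is $\psi\in C_0^\infty((-1,1))$ with $\int|y|^p\psi\,dy=1$ and $\int y^i\psi\,dy=0$ for all integers $0\le i\le p+1$. For small $h>0$ put
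\[
\Lambda_hf=h^{-p}\int\psi(y)f(4+hy)\,dy.
\]
If $f$ is $C^\al$ near $4$ for some $\al>p$, then $\Lambda_hf\to0$ as $h\to0$. By Lemma~\ref{data}(b), this applies to $w_s(\cdot,z)$ for $z\in(-\frac72,-3)$. So \eqref{rep} gives, for almost every such $z$,
\begin{equation}\label{zero}
\lim_{h\to0}\int_z^\infty\Lambda_hG(\cdot,z')\,dz'=0.
\end{equation}

We compute this limit in another way. By \eqref{Greg} with $\al=0$, the range $z'>4-2h$ contributes $O(h^{\beta-1-p})=o(1)$. For $z'\le4-2h$, \eqref{Greg} with $\al=p$ gives
\[
|\Lambda_hG(\cdot,z')|\lesssim M(z')^p(4-z')^{\beta-2-p},
\]
and the right side is integrable. By \eqref{wreg}, for almost every $z'<4$ the function $w(\cdot,z')$ is $C^\al$ near $4$ with some $\al>p$. If $w(4,z')\ne0$, the same is true of $G(\cdot,z')$, so $\Lambda_hG\to0$. If $w(4,z')=0$, then $\Lambda_hG\to\fb_2|w_s|^p(4,z')$. By dominated convergence, the limit in \eqref{zero} equals
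\[
\int_{\{z<z'<4\,:\,w(4,z')=0\}}\fb_2|w_s|^p(4,z')\,dz'.
\]
This is positive by Lemma~\ref{data}(a), a contradiction.

\subsubsection*{Part 2. \boldmath $m\ge5$.}

Take $u_1=0$, and let $u_0\in C_0^\infty(\R^n)$ be radial and equal to $e^{-1/r}\sin(1/r)$ near $0$. Let $\ve>0$ be arbitrary and let $u$ be a solution as above. Choose a simple zero $r=s_0$ of $u_0$ with $0<s_0<\phi(t_*)$, and put $y=r-s_0$. Near $t=y=0$ the equation for $U=r^\nu u$ has the form
\[
U_{tt}-t^mU_{yy}=g:=t^m\mathfrak c_1(y)U+\mathfrak c_2(y)|U|^p,\qquad (U,U_t)|_{t=0}=(U_0,0),
\]
with $\mathfrak c_2(0)>0$ and $U_0(0)=0\ne U_0'(0)$. Cut off $\mathfrak c_1,\mathfrak c_2,U_0$ away from $y=0$ and solve this problem on the line.

By Poisson's integral for Bessel functions, $V_1(t,D)$ and $t^{-1}V_2(t,D)$ on the line are convolutions with even probability measures supported in $[-\tau,\tau]$. So $W(t,t',D)$ is convolution with a measure of mass at most $2t$. For small $t_1$, iteration gives a solution on $[0,2t_1]$, compactly supported in $y$, with $U$ and $g$ bounded in $C^p_y$. It equals $r^\nu u$ near $t=y=0$ by Lemma~\ref{uniq}. As $t\to0$, $U(t)\to U_0$ in the Lipschitz norm. Also
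\[
|U(t,0)|\lesssim\tau^2+t^2\Bigl(\sup_{t'\le t}|U(t',0)|+\tau\Bigr),
\]
so that $U(t,0)=o(\tau)$. Consequently, for fixed $t$,
\begin{equation}\label{blowup}
\la U(\la^{\mu-1}t,y/\la)\to U_0'(0)\,y\qquad(\la\to\infty),
\end{equation}
and the left side is $O(\jp y)$.

Let $\mathcal H(t)=t^{1/2}H^{(1)}_\kappa(\phi(t))$, where $H^{(1)}_\kappa$ is the Hankel function. This is an entire solution of $\mathcal H''+t^m\mathcal H=0$. For large $\tau$ it equals $e^{i\tau}b(\tau)$, with $b$ a symbol of order $-\mu/2$. Since $\tau^{-\mu/2}$ is a multiple of $t^{-m/4}$ and $m>4$, $\mathcal H$ is integrable on $(0,\infty)$, and the path of integration may be rotated to $\arg t=\pi/(m+2)$. On that ray $\mathcal H$ is a nonzero constant times the positive function $|t|^{1/2}K_\kappa(\phi(|t|))$. Hence $\int_0^\infty\mathcal H\,dt\ne0$.

Take $0\le\varphi\in C_0^\infty((1,2))$, $\varphi\not\equiv0$, and set
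\[
\Psi_\la(t,y)=\int\varphi(\xi/\la)e^{i\xi y}\mathcal H(\xi^{1-\mu}t)\,d\xi,\qquad B_\la(t)=\int\bigl(U_t\Psi_\la-U\p_t\Psi_\la\bigr)\,dy.
\]
Then $\p_t^2\Psi_\la=t^m\p_y^2\Psi_\la$, all moments of $\Psi_\la$ in $y$ vanish, and $|\Psi_1|\lesssim\jp\tau^{-\mu/2}\jp{y+\tau}^{-L}$ for every $L$. Since $U_0$ is smooth, $B_\la(0)=O(\la^{-\infty})$. From $B_\la'=\int g\Psi_\la\,dy$ and a change of variables,
\[
\la^{p+1-\mu}\bigl(B_\la(t_1)-B_\la(0)\bigr)=\int_0^{\la^{1-\mu}t_1}\!\!\int\la^pg(\la^{\mu-1}t,y/\la)\Psi_1(t,y)\,dy\,dt.
\]
The $C^p$ bound and the vanishing moments show that the inner integral is $O(\jp\tau^{-\mu/2})$, which is integrable in $t$. For fixed $t$, the part of it coming from the linear term of $g$ tends to zero, because of the factor $(\la^{\mu-1}t)^m$. For the other part we use \eqref{blowup}. Away from $0$, the Fourier transform of $|y|^p$ is $c_p|\xi|^{-p-1}$, and $c_p\ne0$ because $p$ is not even. Therefore
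\begin{equation}\label{lower}
\lim_{\la\to\infty}\la^{p+1-\mu}B_\la(t_1)=c_p\,\mathfrak c_2(0)|U_0'(0)|^p\int\varphi(\xi)\xi^{\mu-p-2}\,d\xi\int_0^\infty\mathcal H\,dt\ne0.
\end{equation}

On the other hand, by \eqref{KO} and $\ell_0>0$ we can choose $\al$ with $p-\ell_0<\al<\min\{p,\beta-1\}$. Let $\tau_1=\phi(t_1)$ and $z_1=2\tau_1-s_0$, and apply Lemma~\ref{apriori} with some $z_0<z_1$. Let $f(s)$ be the restriction of $w_s$ to $\tau=\tau_1$. In the coordinates $(\tau,s)$, equation \eqref{null} reads $\p_\tau w_s=2G$. So $w_s-f(s)$ is bounded in $C^p_s$, uniformly in $\tau$, near $(\tau_1,s_0)$. If $\chi\in C_0^\infty$ is supported near $z_1$ and has integral $1$, it follows that
\[
\int\chi(z)w_s\,dz-f(s)=2\int\chi(2\tau-s)\bigl(w_s-f(s)\bigr)\,d\tau
\]
is $C^p$ near $s_0$. The first integral is $C^\al$ by \eqref{wreg}. Thus $f$ is $C^\al$ near $s_0$. Since $w=\tau^{\mu/2}U$, the compactly supported distribution $(U_\tau+U_y)|_{t=t_1}$ is $C^\al$ near $y=-\tau_1$. Now
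\[
B_\la(t_1)=t_1^{m/2}\int\bigl((U_\tau+U_y)\Psi_\la-U(\p_\tau-\p_y)\Psi_\la\bigr)\,dy.
\]
At $t=t_1$, both $\Psi_\la$ and $(\p_\tau-\p_y)\Psi_\la$ have the form $\la^{1-\mu/2}\Theta(\la(y+\tau_1))$, with $\Theta$ bounded in the Schwartz space and having vanishing moments. Hence $B_\la(t_1)=O(\la^{-\al-\mu/2})$. But $\al+\mu/2>p+1-\mu$, which contradicts \eqref{lower}.
\end{proof}

\section{Strichartz estimates on dyadic slabs}

Let $P_\la$, $\la=1,2,4,\dots$, be the Littlewood--Paley projections in $x$. Their sum is the identity, $P_1$ has symbol supported in $|\xi|\le2$, and the others in $\la/2\le|\xi|\le2\la$. Lebesgue norms on slabs are taken with respect to $dx\,d\tau$. For $N\ge2$ and $\tilde q\ge\bar q$ we use the classical Strichartz and dispersive estimates (see \cite{Str,LS})
\begin{equation}\label{class}
\begin{aligned}
\|e^{i\tau|D|}P_Nf\|_{L^{\tilde q}(\R^{1+n})}&\lesssim N^{\frac n2-\frac{n+1}{\tilde q}}\|f\|_{L^2},\\
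\|e^{i\tau|D|}P_Nf\|_{L^\infty(\R^n)}&\lesssim N^{\frac{n+1}2}|\tau|^{-\frac{n-1}2}\|f\|_{L^1},
\end{aligned}
\end{equation}
as well as $\|e^{i\tau|D|}f\|_{L^{\bar q}(\R^{1+n})}\lesssim\|f\|_{\dot H^{1/2}}$.

Fix $0<\theta<1/n$ and put
\[
\frac1\rho=\frac{1+\theta}2,\qquad \frac1{q_1}=\frac{1-\theta}{\bar q},\qquad e(q)=\frac n2-\frac{n+1}q+\frac\theta2-1.
\]
Then
\begin{equation}\label{expo}
e(q_1)=\frac{n\theta-1}2<0,\qquad \frac1\rho-\frac1{q_1}=\frac{1+n\theta}{n+1}.
\end{equation}
Besides $[\cdot]_{q,T}$ we use the norms
\[
\|f\|_{q,T}=\|A_{q,T}f\|_{L^\rho(\R^n)}.
\]
Both kinds of norms are monotone in $|f|$ and translation invariant, so convolution in $x$ with an $L^1$ function is bounded on them. Fubini's theorem and a covering of the ball give
\begin{equation}\label{norms}
\|f\|_{\rho,T}=c\,T^{-1/\rho}\|f\|_{L^\rho(S_T)},\qquad [f]_{q,T}\lesssim T^{-n/\rho}\|f\|_{q,T}.
\end{equation}

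\begin{lemma}\label{lin1}
Let $q_1\le q<\infty$, $E\ge0$ and $E>e(q)$. Suppose that the Fourier transforms in $x$ of $f$ and $F$ are supported in $|\xi|\le2\la$. Then, for dyadic $T'\le T$,
\begin{align*}
\|V_1f\|_{q,T}&\lesssim\jp{\la T}^{E+1-\mu/2}\|f\|_{L^\rho},\\
\|V_2f\|_{q,T}&\lesssim T^{1-\mu}\jp{\la T}^{E+\mu/2}\|f\|_{L^\rho},\\
\|\cG(1_{S_{T'}}F)\|_{q,T}&\lesssim(TT')^{1-\mu}\jp{\la T}^{E+\mu/2}\jp{\la T'}^{-\mu/2}\|F\|_{\rho,T'}.
\end{align*}
\end{lemma}

\begin{proof}
By scaling we may take $T=1$, and then $\la\ge1$. Interpolating in \eqref{class} gives, for $N\ge2$ and $\delta>0$,
\begin{equation}\label{half}
\|e^{i\tau|D|}P_Nf\|_{L^q(\{|\tau|\ge\delta\}\times\R^n)}\lesssim N^{e(q)+1}\delta^{-\theta(n-1)/2}\|P_Nf\|_{L^\rho}.
\end{equation}
Let $F$ be supported in $S_{T'}$. We first show, with no assumption on its spectrum, that
\begin{equation}\label{dyadic}
\|\cG P_NF\|_{L^q(S_1)}\lesssim C_N\|P_NF\|_{\rho,T'},\qquad C_N=T'^{\,1-\mu}N^{e(q)+\mu/2}\jp{NT'}^{-\mu/2}.
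\end{equation}
For $N=1$ this holds because $W$ is smooth in $\xi$, uniformly for bounded $t,t'$.

Let $N\ge2$. By \eqref{symb}, on $|\xi|\sim N$ the symbol $W$ is a sum of terms $e^{i(\pm\tau\pm\tau')|\xi|}$, each multiplied by a symbol depending on $t$ and a symbol depending on $t'$. The product of the sizes of these two symbols is at most a constant times
\[
N^{-1+\mu/2}\jp{NT'}^{-\mu/2}+T'^{\,1-\mu}N^{-\mu/2}\jp{NT'}^{-1+\mu/2}\lesssim N^{-1+\mu/2}\jp{NT'}^{-\mu/2}.
\]
At each fixed time they act as convolutions with $L^1$ kernels of the corresponding size. Also $dt'\sim T'^{-\mu}d\tau'$ and $|\tau\pm\tau'|\ge\tau-\tau'$. So by \eqref{half} and the inequalities of Minkowski and H\"older, the part of $\cG P_NF$ where $\tau'$ lies in an interval $J$ and $\delta\le\tau-\tau'<2\delta$ has $L^q(S_1)$ norm at most
\[
C\,T'^{-1}C_N\,\delta^{-\theta(n-1)/2}|J|^{1-1/\rho}\|P_NF\|_{L^\rho(J\times\R^n)}.
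\]
If $T'\le\frac14$, only $\delta\sim1$ occurs, and $J=(T',2T']$ gives \eqref{dyadic}. If $T'\ge\frac12$, then for each dyadic $\delta\le1$ we split $(T',2T']$ into intervals $J$ of length about $\delta$. Their contributions have boundedly overlapping supports in $\tau$, and $q\ge\rho$. Their sum is therefore bounded by $C_N\delta^{(1-n\theta)/2}\|P_NF\|_{\rho,T'}$ times a constant. This is summable in $\delta$, which proves \eqref{dyadic}.

Now let $\chi\in C_0^\infty(\R^n)$ equal $1$ on $|x|\le3$, and put $\chi_y=\chi(\cdot-y)$. By finite propagation speed and \eqref{dyadic},
\[
A_{q,1}(\cG F)(y)\lesssim\sum_NC_N\|P_N(\chi_yF)\|_{\rho,T'}.
\]
If $F$ has spectrum in $|\xi|\le2\la$, the Leibniz rule and Bernstein's inequality show that the $L^\rho_y$ norm of $\|P_N(\chi_yF)\|_{\rho,T'}$ is at most $C_L\min\{1,\la/N\}^L\|F\|_{\rho,T'}$ for every $L$. Since $N/\jp{NT'}$ is nondecreasing in $N$, summation gives the third estimate. The first two follow in the same way from \eqref{symb} and \eqref{half} with $\delta=1$.
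\end{proof}

The next estimate has no loss of derivatives. We use it for differences of solutions.

\begin{lemma}\label{lin2}
For dyadic $T'\le T$, and with $\bar q'$ the exponent dual to $\bar q$,
\[
[\cG(1_{S_{T'}}F)]_{\bar q,T}\lesssim(TT')^{1-\mu}[F]_{\bar q',T'}.
\]
\end{lemma}

\begin{proof}
By scaling and finite propagation speed, we may assume that $T=1$ and that $F$ is supported in $S_{T'}\cap\{|x|\le3\}$. By Strichartz's estimate, \eqref{symb} and Mikhlin's theorem,
\begin{equation}\label{hom}
\|V_1f\|_{L^{\bar q}(S_1)}\lesssim\|f\|_{H^\kappa},\qquad \|V_2f\|_{L^{\bar q}(S_1)}\lesssim\|f\|_{H^{-\kappa}}.
\end{equation}
Put $g_j=\int V_j(t',D)F(t')\,dt'$. If $T'=1$, the dual of \eqref{hom} gives
\begin{equation}\label{dual}
\|g_1\|_{H^{-\kappa}}+\|g_2\|_{H^\kappa}\lesssim\|F\|_{L^{\bar q'}(S_1)}.
\end{equation}
So $F\mapsto V_2g_1-V_1g_2$ is bounded from $L^{\bar q'}(S_1)$ to $L^{\bar q}(S_1)$. By the Christ--Kiselev lemma \cite{CK}, a bounded integral operator from $L^{\bar q'}_t$ to $L^{\bar q}_t$ stays bounded when the integration is restricted to $t'<t$, because $\bar q'<\bar q$. This settles the case $T'=1$.

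If $T'\le\frac12$, then $\cG F=V_2g_1-V_1g_2$ on $S_1$. Write $\|f\|_{(\sigma)}=\|(1-T'^2\Delta)^{\sigma/2}f\|_{L^2}$. Split $F$ into $O(T'^{-n})$ pieces supported over cubes $Q$ of side $T'$, and let $g_{j,Q}$ be the corresponding parts of $g_j$. Rescaling \eqref{dual} gives
\[
\|g_{1,Q}\|_{(-\kappa)}+T'^{\,\mu-1}\|g_{2,Q}\|_{(\kappa)}\lesssim T'^{\,1-\mu+n/2}[F]_{\bar q',T'}.
\]
Each $g_{j,Q}$ is supported within distance $2T'$ of $Q$. By the localization property of Sobolev norms, the squares of these norms may be added over $Q$. Hence
\begin{align*}
\|g_1\|_{H^{-\kappa}}&\le\|g_1\|_{(-\kappa)}\lesssim T'^{\,1-\mu}[F]_{\bar q',T'},\\
\|g_2\|_{H^\kappa}&\le T'^{-\kappa}\|g_2\|_{(\kappa)}\lesssim T'^{\,2(1-\mu)-\kappa}[F]_{\bar q',T'}.
\end{align*}
Since $\kappa\le1-\mu$, the lemma follows from \eqref{hom}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{uniq}]
Let $u,\tilde u$ be the two solutions and $d=1_\Gamma(u-\tilde u)$. In $\Gamma$ we have $d=\cG(Vd)$, where $|V|\lesssim1_\Gamma(|u|+|\tilde u|)^{p-1}$. Since $1/\bar q'-1/\bar q=2/(n+1)$, Lemma~\ref{lin2} gives
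\begin{equation}\label{diff}
[d]_{\bar q,T}\lesssim\sum_{T'\le T}(TT')^{1-\mu}[V]_{\frac{n+1}2,T'}[d]_{\bar q,T'}.
\end{equation}
By the choice of $q_*$, both norms on the right are bounded uniformly in $T'$. Thus, for small $T_0$, $\sup_{T\le T_0}[d]_{\bar q,T}$ is at most half of itself, and $d=0$ for $\tau\le T_0$. On $\{\tau\ge T_0\}$ we have $V\in L^{(n+1)/2}$. Applying \eqref{diff} successively on finitely many time intervals on which this norm is small, we get $d=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We keep the notation of \S3 and put
\[
q_2=\max\Bigl\{q_1,\ \frac{(n+1)(p-1)}{1+n\theta}\Bigr\}>q_*.
\]
By \eqref{expo} and H\"older's inequality on each box,
\begin{equation}\label{holder}
\bigl\||f|^{p-1}g\bigr\|_{\rho,T}\lesssim[f]_{q_2,T}^{p-1}\|g\|_{q_1,T}.
\end{equation}
We begin with the chain rule.

\begin{lemma}\label{chain}
Let $0<\sigma_0\le\sigma$, and assume that $\sigma<p+1/\rho$ or that $p$ is an even integer. Let $c_\la>0$ be such that $\la^\sigma c_\la$ is nondecreasing and $\la^{\sigma_0}c_\la$ is nonincreasing. If $\|P_\la u\|_{q_1,T}\le c_\la$ for all $\la$, then
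\[
\bigl\|P_\la|u|^p\bigr\|_{\rho,T}\lesssim[u]_{q_2,T}^{p-1}\,c_\la
\]
for all $\la$, with a constant independent of $T$.
\end{lemma}

\begin{proof}
By homogeneity assume $[u]_{q_2,T}=1$. For $\la=1$ use \eqref{holder} and $\sum_Nc_N\lesssim c_1$. Let $\la\ge2$, $h=1/\la$ and $v=\sum_{N\le\la}P_Nu$. By \eqref{holder},
\[
\bigl\||u|^p-|v|^p\bigr\|_{\rho,T}\lesssim\sum_{N>\la}c_N\lesssim c_\la.
\]
Fix an integer $k>\max\{p+1,p\sigma\}$. The operator $P_\la$ is a sum over the coordinate directions of $k$th differences of step $h$, composed with convolutions that are uniformly bounded on $L^1$. So it suffices to bound $\|\Delta_h^k|v|^p\|_{\rho,T}$, where $\Delta_h$ is the difference in one coordinate direction. Primes will denote derivatives in that direction.

For a point $x$, let $\fm(x)$ and $g_j(x)$, $1\le j\le k$, be the suprema of $|v|$ and $h^j|v^{(j)}|$ on the segment of length $kh$ starting at $x$. With $\Phi_N(x)=N^n(1+N|x|)^{-n-1}$ and $u_N^*=\Phi_N*|P_Nu|$, we have
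\[
\fm+g_j\lesssim\Phi_\la*|u|,\qquad g_j\lesssim\sum_{N\le\la}(Nh)^ju_N^*.
\]
In particular $\fm$, $g_j$ and $u_N^*$ are bounded in $[\cdot]_{q_2,T}$, and $\|u_N^*\|_{q_1,T}\lesssim c_N$. For $1\le\vartheta\le p$, \eqref{holder} gives
\begin{equation}\label{piece}
\|\fm^{p-\vartheta}(u_N^*)^\vartheta\|_{\rho,T}\le\|(\fm+u_N^*)^{p-1}u_N^*\|_{\rho,T}\lesssim c_N.
\end{equation}
By Minkowski's inequality in $L^{\rho\vartheta}(S_T)$ and $c_N\le(Nh)^{-\sigma}c_\la$,
\begin{equation}\label{gj}
\|\fm^{p-\vartheta}g_j^\vartheta\|_{\rho,T}\lesssim\Bigl(\sum_{N\le\la}(Nh)^jc_N^{1/\vartheta}\Bigr)^\vartheta\lesssim c_\la\qquad\text{if } j\vartheta>\sigma.
\end{equation}

If $p$ is even, the Leibniz rule gives $|\Delta_h^kv^p|\lesssim(\Phi_\la*|u|)^{p-1}\sum_{j\ge k/p}g_j$. Since $k/p>\sigma$, the conclusion follows from \eqref{holder} as in \eqref{gj}.

Now let $\sigma<p+1/\rho$. We claim that
\begin{equation}\label{pointwise}
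\bigl|\Delta_h^k|v|^p\bigr|\lesssim\sum_{j=1}^k\fm^p\min\{1,g_j/\fm\}^{k/j}.
\end{equation}
The left side is always $O(\fm^p)$, which suffices if $g_1>\fm/(2k)$. Otherwise $|v|\ge\fm/2$ on the segment, and Fa\`a di Bruno's formula also gives the bound $\fm^p\max_j(g_j/\fm)^{k/j}$. This proves \eqref{pointwise}.

For $j\ge2$, the $j$th term in \eqref{pointwise} is at most $\fm^{p-\vartheta}g_j^\vartheta$ with $\vartheta=\min\{p,k/j\}$. Here $j\vartheta\ge\min\{2p,k\}>\sigma$, so \eqref{gj} applies. For $j=1$ we use $g_1\le h|v'|+kg_2$ and $\fm\ge|v|$ to get
\[
\fm^p\min\{1,g_1/\fm\}^k\le g_1^p\min\{1,g_1/\fm\}^{k-p}\lesssim g_2^p+Z,\qquad Z=|hv'|^p\min\Bigl\{1,\frac{|hv'|}{|v|}\Bigr\}^{k-p}.
\]
The term $g_2^p$ is covered by \eqref{gj}.

To estimate $Z$, put $\bar p=p\rho$ and consider a line in the chosen direction on which $P_Nu'$ and $P_Nu''$ belong to $L^{\bar p}$ for all $N\le\la$. By \eqref{piece}, almost every line has this property. Let $J$ run over the components of $\{v'\ne0\}$ on the line. Since $v'$ tends to zero at the ends of $J$, we have $\sup_J|v'|=\osc_Jv'=:\omega_J$. The function $v$ is monotone on $J$ and $(k-p)\rho>1$, so the substitution $y=v(x)$ gives
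\[
\int_JZ^\rho\le h^{\bar p}\omega_J^{\bar p-1}\int_\R\min\{1,h\omega_J/|y|\}^{(k-p)\rho}\,dy\lesssim h^{\bar p+1}\omega_J^{\bar p}.
\]
For any function $f$, any interval $J$ and any $N>0$,
\[
(\osc_Jf)^{\bar p}\lesssim N\int_J\bigl(|f|^{\bar p}+|f'/N|^{\bar p}\bigr).
\]
This follows from H\"older's inequality if $|J|\le1/N$, and from Sobolev's inequality on subintervals of length $1/N$ otherwise. We apply it to $f=P_Nu'$ and sum over $J$. By Minkowski's inequality, with all integrals taken over the line,
\[
\Bigl(\int Z^\rho\Bigr)^{1/\bar p}\lesssim\sum_{N\le\la}(Nh)^{1+1/\bar p}\Bigl(\int(u_N^*)^{\bar p}\Bigr)^{1/\bar p}.
\]
Integrating in the remaining variables and using \eqref{piece} with $\vartheta=p$, we obtain
\[
\|Z\|_{\rho,T}\lesssim\Bigl(\sum_{N\le\la}(Nh)^{1+1/\bar p}c_N^{1/p}\Bigr)^p\lesssim c_\la,
\]
because $p(1+1/\bar p)=p+1/\rho>\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
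There are three parts.

\subsubsection*{Part 1. Choice of parameters.}

As $\theta\uparrow1/n$,
\[
\frac1\rho\to\frac12+\frac1{2n},\qquad e(q_2)\to E_0:=\max\Bigl\{0,\ s_c-1+\frac1{2n}\Bigr\}.
\]
If $s_c<s_{\max}$, then $E_0+\ell_0<p+\frac12+\frac1{2n}$. Moreover
\[
E_0+(1-\mu)a<\frac{n-1+\mu}2.
\]
Indeed, for $E_0=0$ this is the condition $p>p_{\conf}(m,n)$. For $E_0>0$ it reads $-\mu a-\frac12+\frac1{2n}<\frac\mu2$, which is true. We can therefore fix $\theta<1/n$ and numbers $E>\max\{0,e(q_2)\}$, $\ell>\ell_0$, $\gamma>1-\mu/2$ and $\sigma$ such that
\begin{equation}\label{param}
E+\ell<\sigma,\qquad \gamma+E-\frac n\rho\le-(1-\mu)a,
\end{equation}
and $\sigma<p+1/\rho$ unless $p$ is even. Take an integer $k_0\ge\sigma+1$. For data $\mathbf d=(f,g)$, let $\|\mathbf d\|$ be the sum of the $W^{k_0,1}$ and $W^{k_0,\infty}$ norms of $f$ and $g$.

With $T_+=\max\{T,1\}$ and $T_-=\min\{T,1\}$, put
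\begin{gather*}
\omega(T,\la)=T_+^\gamma\,\la^{-\sigma}\jp{\la T_-}^\ell,\\
\|u\|_\cX=\sup_{T,\la}\frac{\|P_\la u\|_{q_1,T}}{\omega(T,\la)},\qquad \|u\|_\cY=\sup_T\,T_+^{(1-\mu)a}[u]_{q_2,T}.
\end{gather*}

\subsubsection*{Part 2. Uniform bounds for the iterates.}

Given $\mathbf d=(f,g)$, let $u^{(-1)}=0$ and
\[
u^{(j+1)}=V_1f+V_2g+\cG|u^{(j)}|^p.
\]
Let $\mathcal M_j$ be the supremum of $(\|u^{(j)}\|_\cX+\|u^{(j)}\|_\cY)/\|\mathbf d\|$ over \emph{all} data with $0<\|\mathbf d\|\le\ve_0$. We claim that
\begin{equation}\label{induct}
\mathcal M_{j+1}\le C\mathcal A,\qquad \mathcal A:=1+\ve_0^{p-1}\mathcal M_j^p,
\end{equation}
with $C$ independent of $j$ and $\ve_0$.

Lemma~\ref{chain}, with $\sigma_0=\sigma-\ell$, gives
\[
\bigl\|P_\la|u^{(j)}|^p\bigr\|_{\rho,T'}\lesssim\mathcal A\|\mathbf d\|\,(T'_+)^{-2(1-\mu)}\omega(T',\la).
\]
To apply Lemma~\ref{lin1} we need the inequality
\begin{equation}\label{sum}
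\sum_{T'\le T}(TT')^{1-\mu}\Bigl(\frac{\jp{\la T}}{\jp{\la T'}}\Bigr)^{\mu/2}(T'_+)^{-2(1-\mu)}\omega(T',\la)\lesssim\omega(T,\la).
\end{equation}
For $T'\le1$, the summand depends on $T'$ through $T'^{\,1-\mu}\jp{\la T'}^{\ell-\mu/2}$. This increases geometrically because $\ell>\frac{3\mu}2-1$. For $T'\ge1$ it depends on $T'$ through $T'^{\,\gamma-1+\mu/2}$, which also increases geometrically. So the sum is comparable to its last term $T_-^{2(1-\mu)}\omega(T,\la)$, and \eqref{sum} holds.

For the free solution we use $\|P_\la f\|_{L^\rho}+\|P_\la g\|_{L^\rho}\lesssim\la^{-\sigma-1}\|\mathbf d\|$ and
\[
\jp{\la T}^{1-\mu/2}+T^{1-\mu}\jp{\la T}^{\mu/2}\lesssim\la T_+^\gamma.
\]
Applying Lemma~\ref{lin1} with $(q_1,0)$ and with $(q_2,E)$, we obtain
\[
\|u^{(j+1)}\|_\cX\lesssim\mathcal A\|\mathbf d\|,\qquad \|P_\la u^{(j+1)}\|_{q_2,T}\lesssim\mathcal A\|\mathbf d\|\jp{\la T}^E\omega(T,\la).
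\]
By \eqref{param} the second bound is summable in $\la$. With \eqref{norms} it gives
\begin{equation}\label{Ylarge}
[u^{(j+1)}]_{q_2,T}\lesssim\mathcal A\|\mathbf d\|\,T^{-n/\rho}T_+^{\gamma+E}.
\end{equation}
By \eqref{param} again, this is the required bound for $T\ge T_0$, where $T_0>0$ is any fixed number.

For small $T$ we rescale. Let $y\in\R^n$, let $\chi$ be as in the proof of Lemma~\ref{lin1}, and put
\[
\tilde{\mathbf d}(x)=T^{(1-\mu)a}\chi(x)\bigl(f(y+Tx),\ T^{1-\mu}g(y+Tx)\bigr).
\]
For $T\le1$ we have $\|\tilde{\mathbf d}\|\le C_1T^{(1-\mu)a}\|\mathbf d\|$. Fix $T_0\le1$ with $C_1T_0^{(1-\mu)a}\le1$. For $T<T_0$ we then have $\|\tilde{\mathbf d}\|\le\ve_0$, so \eqref{Ylarge} applies on $S_1$ to the iterate $\tilde u^{(j+1)}$ with data $\tilde{\mathbf d}$. The iteration commutes with \eqref{scale} and has finite propagation speed. Therefore
\[
A_{q_2,T}u^{(j+1)}(y)=T^{-(1-\mu)a}A_{q_2,1}\tilde u^{(j+1)}(0)\lesssim T^{-(1-\mu)a}\mathcal A\|\tilde{\mathbf d}\|\lesssim\mathcal A\|\mathbf d\|.
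\]
This proves \eqref{induct}. Since $\mathcal M_{-1}=0$, it follows that $\mathcal M_j\le2C$ for all $j$ if $\ve_0$ is small.

\subsubsection*{Part 3. Convergence.}

Take $\mathbf d=\ve(u_0,u_1)$ and let $d_j=u^{(j)}-u^{(j-1)}$. Since $q_2>q_*$, Lemma~\ref{lin2}, H\"older's inequality and the bound in $\cY$ give, as in \eqref{diff},
\[
[d_{j+1}]_{\bar q,T}\lesssim\ve_0^{p-1}\sum_{T'\le T}(TT')^{1-\mu}(T'_+)^{-2(1-\mu)}[d_j]_{\bar q,T'}.
\]
Hence, for small $\ve_0$,
\[
\sup_TT_+^{-2}[d_{j+1}]_{\bar q,T}\le\frac12\sup_TT_+^{-2}[d_j]_{\bar q,T},
\]
and the right side is finite for $j=0$. So $u^{(j)}$ converges in this norm to a function $u$, and $\|u\|_\cY\le2C\ve_0$ by Fatou's lemma. By H\"older's inequality, $|u^{(j)}|^p\to|u|^p$ in $[\cdot]_{\bar q',T}$, uniformly for bounded $T$. Thus $u^{(j)}\to u$ and $|u^{(j)}|^p\to|u|^p$ in $L^1_{\loc}([0,\infty)\times\R^n)$, and $u$ is a global weak solution of \eqref{main}.

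The bound in $\cY$ is the estimate stated in the theorem, with $q=q_2$, and it shows that $u$ is $q_2$-admissible. Uniqueness follows from Lemma~\ref{uniq}.
\end{proof}

\end{document}
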